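# Locking and hyperchaos in strongly driven one-dimensional nonlinear acoustic metamaterials

Claude

*Autonomous unpublished manuscript*

**Abstract**

Broadband wave suppression and hyperchaos in nonlinear acoustic metamaterials (NAMs) have so far been established by simulation, harmonic balance and experiment. Here both are proved at large driving amplitude $A_0$, for the exact equations of the diatomic and tetratomic chains, with any number $N$ of cells and any positive resonator damping. Outside an explicit set of frequencies, the transfer function of every motion, periodic or chaotic, converges to that of a linear chain with rigidly locked resonators. The error is $O(A_0^{-1/5})$ in the diatomic model. Both models also have an invariant set with $N$ Lyapunov exponents equal to $(\omega/12\pi)\ln A_0+O(1)$, on which the whole waveform obeys the same law. These results determine the limiting band structure.

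## 1. Introduction

Locally resonant (LR) metamaterials [1] stop low-frequency waves with small cells, but only in a narrow band. Fang *et al.* [2] replaced the linear resonators by damped Duffing oscillators. In chains of eight diatomic and four tetratomic cells they found numerically that transmission falls over broad pass bands and that the LR bandgap loses its effect. They also found hyperchaotic motions and jumps between discrete levels.

Later work demonstrated the suppression in beams and plates [3] and widened it by coupling several resonances [4] or by adaptive bandgaps [5]. The studies closest to ours are [5] and that of Gong *et al.* [6]. Using first-order harmonic balance, simulation and, in [5], experiment, they showed that masses joined by a strongly nonlinear spring tend to move as one. The idea of locking is theirs. Harmonic balance assumes a sinusoidal response, however, so it does not decide what a chaotic motion transmits.

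The rigorous results known to us concern other regimes. Garrido *et al.* [7] construct the periodic state of a driven chain with weak anharmonicity. Hadadifard and Wright [8] approximate a mass-in-mass lattice by a monatomic one when the resonators are light. Horseshoes have been located by computer in a single Duffing oscillator at chosen parameter values [9].

Several questions therefore remain. Is the response bounded, although the host chain is undamped? Does locking hold for every initial state? Does hyperchaos occur for every number of cells, and how strong is it? Which of the two effects sets the transmission?

We answer these questions at large amplitude in Theorems 1 and 2. Two ingredients have earlier sources. The fast ringing of a strongly forced Duffing oscillator was described by formal asymptotics in [10, 11]. Our way of controlling the undamped modes follows the idea of a blender [12].

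## 2. Models

### 2.1. Diatomic and tetratomic chains

The host consists of $d$ masses with displacements $x_1,\dots,x_d$. It is driven at the left by $u_0=A_0\sin\omega t$, and its right end is free. In the diatomic model $d=N$ and every mass carries a resonator. In the tetratomic model $d=3N$ and the resonators sit on masses $1,4,7,\dots$.

Let $B$ be the $d\times N$ matrix whose columns are the coordinate vectors of the loaded masses, and let $\Delta\in\mathbb R^N$ be the relative displacements of the resonators. Equations (1) and (2) of [2] become

$$\ddot x+Kx=\beta_0u_0e_1+\eta Bf,\qquad \ddot\Delta+B^T\ddot x+f=0,\qquad f=\zeta\dot\Delta+\beta_1\Delta+\beta_2\Delta^3. \tag{1}$$

Powers act componentwise. The matrix $K/\beta_0$ is tridiagonal, with diagonal $(2,\dots,2,1)$ and off-diagonal entries $-1$. The parameters $\beta_0,\beta_1,\beta_2,\eta,\zeta$ are arbitrary positive numbers, and $\Omega=\omega/\sqrt{\beta_0}$. Constants implied by $O(\cdot)$, $\lesssim$ and $\asymp$ may depend on these parameters and on $N$ and $\omega$, but not on $A_0$.

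### 2.2. The locked chain

Fixing each resonator to its host gives the linear system $M\ddot x+Kx=\beta_0u_0e_1$, with $M=1+\eta BB^T$. Let $\omega_j$ and $\psi_j$ be its frequencies and $M$-orthonormal modes. Since the problem is tridiagonal, the $\omega_j$ are distinct and no $\psi_j$ vanishes at the first mass. We always assume $\omega\ne\omega_j$. The steady response is then $A_0\varphi\sin\omega t$, where

$$\varphi=\beta_0(K-\omega^2M)^{-1}e_1. \tag{2}$$

Put $\bar\eta=\eta/(1+\eta)$ and $\ell=\omega/\sqrt{(1+\eta)\beta_2}$, and substitute

$$\Delta=\ell q,\qquad x=A_0\varphi\sin\omega t+\ell\Big(\sqrt{\bar\eta}\sum_jz_j\psi_j-\bar\eta Bq\Big). \tag{3}$$

With $\omega t$ as the new time, (1) is exactly equivalent to

$$\ddot q+c\dot q+Gq+q^3=Pz+Ag\sin t,\qquad \ddot z_j+\nu_j^2z_j=(P^Tq)_j. \tag{4}$$

Here $A=A_0/\ell$, $\nu_j=\omega_j/\omega$, $c=(1+\eta)\zeta/\omega$ and $g=(1+\eta)B^T\varphi$. The matrix $G=((1+\eta)\beta_1+\bar\eta B^TKB)/\omega^2$ is symmetric. The $j$th column of $P$ is $\sqrt{\bar\eta}(1+\eta)\nu_j^2B^T\psi_j$, so every $P_{1j}$ is nonzero.

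## 3. Theories

### 3.1. Dissipation in a time window

Let $A\ge1$. On a time window of fixed length $T\ge1$, define

$$D=\int|\dot q|^2dt,\qquad m=\max_{n,t}|q_n(t)|,\qquad Y^2=\sum_j(\dot z_j^2+\nu_j^2z_j^2),$$

with $Y$ evaluated at the start of the window. Let $z^0$ be the free motion of the modes with the same starting data, and let $F=Pz^0$. Then $z-z^0$ and its derivative are $O(m)$.

Average (4) against a smooth nonnegative bump of unit mass, supported in a subinterval of length $h\le1$. One integration by parts gives

$$\langle q_n^3\rangle=\langle F_n\rangle+O(D^{1/2}h^{-3/2}+m+A). \tag{5}$$

**Lemma 1.** $m^3\lesssim D+Y+A$.

*Proof.* Take $h=\min(1,m^2/4D)$ and an interval containing the point where $|q_n|=m$. On it $|q_n|\ge m/2$, by the Cauchy–Schwarz inequality. Hence (5) gives $m^3\lesssim D^{1/2}+D^2/m^3+Y+m+A$, which implies the claim. ∎

Set $(\alpha,Y_*)=(3/4,A^{12/5})$ in the diatomic model and $(\alpha,Y_*)=(2/3,A^3)$ in the tetratomic model. In both cases $Y_*^\alpha=AY_*^{1/3}$.

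**Lemma 2.** There is a window length $T$ such that, for large $A$, $Y\ge Y_*$ implies $D\gtrsim Y^\alpha$.

*Proof.* We may assume $D\le\epsilon Y^\alpha$ with a small fixed $\epsilon$. Then $m+A\lesssim Y^{5/12}$ by Lemma 1.

*Tetratomic model.* The force $F_1$ is a nonzero trigonometric polynomial without constant term, so it takes both signs. The set of data with $Y=1$ is compact. We can therefore choose $T$ and $h$ so that $F_1\gtrsim Y$ on one subinterval of length $h$ and $-F_1\gtrsim Y$ on another. By (5), $q_1$ varies by $\gtrsim Y^{1/3}$, so $D\gtrsim Y^{2/3}$.

*Diatomic model.* Now $F$ is itself a nonzero free motion of the locked chain:

$$F_{n-1}=2F_n-F_{n+1}+(1+\eta)\Omega^2\ddot F_n,\qquad F_0=0,\quad F_{N+1}=F_N.$$

Thus $F_N\not\equiv0$, and $F_N$ has a zero of odd order at some $t_*>0$. If $F_n$ vanishes there to order $p\ge3$ and $F_{n+1}$ to order at least $p$, then $F_{n-1}$ vanishes to order exactly $p-2$. Since $F_0\equiv0$, this descent must end with a simple zero of some $F_n$ with $n\ge1$.

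Simple zeros persist under perturbation. By compactness, we can choose $T$ so that every window contains a zero $t_*$ of some $F_n$ with $|\dot F_n|\gtrsim Y$ on a neighbourhood of fixed size.

Apply (5) on $(t_*-2h,t_*-h)$ and $(t_*+h,t_*+2h)$, with $h=Y^{-1/4}$. The two averages of $F_n$ have opposite signs and size $\gtrsim Y^{3/4}$. The error is $O(\epsilon^{1/2}Y^{3/4}+Y^{5/12})$. So $q_n$ changes by $\gtrsim Y^{1/4}$ within time $4h$, and $D\gtrsim Y^{1/2}/h=Y^{3/4}$. ∎

### 3.2. Ringing of one resonator

Suppose $g_n>0$, and put $\mu=(Ag_n)^{-1/4}$, $q_n=Q/\mu$ and $t=\mu\tau$. Over half a period, the $n$th resonator obeys

$$Q''+c\mu Q'+Q^3=\mu^{-1}\sin\mu\tau+R(\tau),\qquad 0\le\tau\le\pi/\mu, \tag{6}$$

where $R=\mu^3(Pz-Gq)_n$. In this subsection $R$ is any continuous function with $|R|\lesssim\mu^{5/3}$. The case $\mu=0$ means $Q''+Q^3=\tau$ on $[0,\infty)$. We write $p=(Q,Q')(0)$.

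**(1) Normal form**

Define

$$S=(\mu^{-1}\sin\mu\tau)^{1/3},\quad \sigma=\min(\tau,\pi/\mu-\tau),\quad \lambda=S^{-3/2}e^{-c\mu\tau/2},\quad s=-\frac{S'}{2S}-\frac{c\mu}2.$$

Then $S\asymp\sigma^{1/3}$, $\lambda\asymp\sigma^{-1/2}$ and $\mu\lesssim1/\sigma$. Write the ringing $w=Q-S$ as $w=SU$, $w'=S^2V+sw$. Equation (6) becomes

$$U'=SV+\frac{\lambda'}\lambda U,\qquad V'=-S(3U+3U^2+U^3)+\frac{\lambda'}\lambda V+\rho, \tag{7}$$

$$\rho=\frac{R-S''-c\mu S'}{S^2}-\frac{s'+s^2+c\mu s}{S}\,U=O\big(\sigma^{-7/3}(1+|U|)\big).$$

The terms proportional to $S$ form an analytic Hamiltonian system with a nondegenerate centre. In one degree of freedom, the Birkhoff normal form at such a centre converges [13]. So there is an analytic local map

$$(U,V)=\Psi(\Xi)=(\operatorname{Re}\Xi,\sqrt3\operatorname{Im}\Xi)+O(|\Xi|^2),$$

with constant Jacobian, that turns this system into a rotation. We choose it so that $V\to-V$ corresponds to complex conjugation. The frequency of the rotation is $\varpi(|\Xi|^2)=\sqrt3-a|\Xi|^2+O(|\Xi|^4)$, where the standard anharmonic formula [14] gives $a=7\sqrt3/24\neq0$.

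Put $\Xi=\lambda\xi$. For bounded $\xi$ and $\sigma\ge L$, with $L$ large,

$$\xi'=-iS\varpi(\lambda^2|\xi|^2)\xi+e,\qquad |e|+|D_\xi e|\lesssim\sigma^{-3/2},\qquad |\partial_Re|\lesssim\sigma^{-1/6}. \tag{8}$$

Indeed, $e$ is the sum of $(\lambda'/\lambda^2)(D\Psi^{-1}\Psi-\Xi)$ and $\lambda^{-1}D\Psi^{-1}(0,\rho)$. Consequently $|\xi|$ changes by only $O(L^{-1/2})$ on $\{\sigma\ge L\}$, forwards or backwards in time.

Write $\xi=\sqrt I\,e^{i\theta}$, and call $I$ the ringing action. The accumulated twist is

$$W(\tau)=a\int_0^\tau S\lambda^2\asymp\tau^{1/3},\qquad \Lambda=W(\pi/\mu)\asymp\mu^{-1/3}.$$

For $I$ in a compact subset of $(0,\infty)$, the variational equations of (8) are

$$\delta I'=E_1,\qquad \delta\theta'=W'\delta I+E_2,\qquad |E_i|\lesssim\sigma^{-3/2}(|\delta I|+|\delta\theta|)+\sigma^{-1/6}|\delta R|.$$

For $\tau_1\le\tau$ in $\{\sigma\ge L\}$ we have

$$(1+W(\tau)-W(\tau_1))\,W(\tau_1)\lesssim W(\tau)\,\sigma(\tau_1)^{1/3}.$$

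If $\tau_1$ is in the first half of the interval, this follows from $W(\tau_1)\asymp\sigma^{1/3}$. In the second half it follows from $\Lambda-W(\tau_1)\asymp\sigma^{1/3}$.

Put $r=\mu^{-5/6}\max|\delta R|$ (zero if $\mu=0$) and $\mathcal N=|\delta I(L)|+|\delta\theta(L)|/W(L)+r$. By variation of constants, $(|\delta I|+|\delta\theta|)/W$ satisfies a Gronwall inequality with the integrable kernel $\sigma^{-7/6}$. Hence, with constants independent of $L$ and $\mu$,

$$\begin{aligned}|\delta I|+|\delta\theta|&\lesssim W\mathcal N,\\ \delta I(\tau)&=\delta I(L)+O\Big(\mathcal N\int_L^\tau\sigma^{-3/2}W+r\Big),\\ \delta\theta(\tau)&=\delta\theta(L)+(W(\tau)-W(L))\,\delta I(L)+W(\tau)\,O(L^{-1/6}\mathcal N+r).\end{aligned} \tag{9}$$

**(2) Passage of the force through zero**

**Lemma 3.** For $\mu=0$, the limit $I_+(p)=\lim_{\tau\to\infty}|\xi|^2$ exists for every $p\in\mathbb R^2$. The function $I_+$ is continuous and proper. On $\{I_+>0\}$ it is $C^1$ and has no critical point. It has exactly one zero $p_+$, and the $Q$-coordinate of $p_+$ is positive.

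*Proof.* Let $h=V^2/2+3U^2/2+U^3+U^4/4$. The potential is convex, so (7) gives $h'\le-h/2\tau+O(\tau^{-7/3})(1+h)$. Therefore $h\lesssim\tau^{-1/2}$, and the solution enters the domain of $\Psi$ with $|\Xi|\lesssim\tau^{-1/4}$. There

$$|\Xi|'\le\big(-1/2\tau+O(\tau^{-5/4})\big)|\Xi|+O(\tau^{-7/3}),$$

so $\xi$ is bounded. The remark after (8) now gives the limit, its continuity and its properness.

Applying (9) from a fixed starting time shows that $\delta I$ converges. Uniformly on compact subsets of $\{I_+>0\}$, we obtain

$$I(L)=I_++O(L^{-1/2}),\qquad dI(L)=dI_++O(L^{-1/6}),\qquad d\theta(L)=O(L^{1/3}). \tag{10}$$

The variation with $\delta I(L)=1$ and $\delta\theta(L)=0$ has $\delta I(\infty)=1+O(L^{-1/6})$. Hence $dI_+\ne0$.

Two solutions with $I_+=0$ both satisfy $|\xi|\lesssim\tau^{-1/2}$. By (8), the modulus of their difference has logarithmic derivative $O(\tau^{-3/2})$. The difference tends to zero, so it vanishes identically.

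To construct such a solution, note that

$$w''+3S^2w+3Sw^2+w^3=-S''=\tfrac29\tau^{-5/3}.$$

The function $\frac2{27}\tau^{-7/3}$ solves this with residual $O(\tau^{-13/3})$. The equation $y''+3\tau^{2/3}y=0$ has Bessel solutions with $y=O(\tau^{-1/6})$ and $y'=O(\tau^{1/6})$. Variation of constants from infinity is therefore a contraction for large $\tau$. It yields a solution with

$$w=\tfrac2{27}\tau^{-7/3}+O(\tau^{-11/3}),\qquad w'=O(\tau^{-10/3}),$$

for which $I_+=0$. Along this solution consider the Sonin-type functional

$$\mathcal M=\tfrac12w'^2+\tfrac32S^2w^2+Sw^3+\tfrac14w^4+S''w,\qquad \mathcal M'=(3Sw^2+w^3)S'+S'''w.$$

It tends to zero at infinity, and it increases wherever $w>0$. If $w$ had a last zero $\tau_0>0$, we would get $\mathcal M(\tau_0)<0$. But $\mathcal M(\tau_0)=w'^2/2\ge0$. Thus $Q>\tau^{1/3}$ for all $\tau>0$. Since $Q$ is differentiable at $0$, this forces $Q(0)>0$. ∎

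For $\mu=0$ the map $\Phi_L:p\mapsto(I,\theta)(L)$ has constant Jacobian $2/\sqrt3$. By (10), its inverse satisfies

$$\partial p/\partial I=O(L^{1/3}),\qquad \partial p/\partial\theta=v_++O(L^{-1/6}), \tag{11}$$

where $v_+=\frac{\sqrt3}2(-\partial_2I_+,\partial_1I_+)$ is nonzero and tangent to the level curves of $I_+$.

The limit equation is invariant under $Q(\tau)\to-Q(-\tau)$. Write $\hat p=(-p_1,p_2)$ for the mirror image of $p$, and define the incoming action $I_-(p)=I_+(\hat p)$. Let $b=e^{-c\pi}<1$.

**Lemma 4.** There are numbers $I^0,I^1>0$ and points $p^0,p^1$ such that $I_+(p^i)=I^i$, $I_-(p^i)=bI^{1-i}$, and $dI_+,dI_-$ are independent at $p^i$.

*Proof.* Each positive level set of $I_+$ is a union of circles. Each circle encloses an extremum, which must be $p_+$. Two nested circles would bound an annulus containing a critical point. So the level set is connected.

By Lemma 3, $\hat p_+\ne p_+$, so $I_*=I_+(\hat p_+)>0$. For $I$ near $I_*$, the curve $\{I_+=I\}$ passes near $\hat p_+$, where $I_-$ is near zero.

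The same curve contains a point with $I_-\ge I$, namely the point of $\{I_+\le I\}$ with largest $|Q|$. Otherwise a nearby point with larger $|Q|$ would have $I_-<I$, and its mirror image would contradict maximality.

By connectedness, the image of $(I_+,I_-)$ contains a neighbourhood of $(I_*,bI_*)$. By Sard's theorem, for almost every $(I^0,I^1)$ near $(I_*,I_*)$, both $(I^0,bI^1)$ and $(I^1,bI^0)$ are regular values. ∎

**(3) The half-period map**

Put $\tilde p=-(Q,Q')(\pi/\mu)$ and $\|\delta\|=|\delta p|+\mu^{-5/3}\max|\delta R|$. For real $\nu$ define

$$\chi(\nu)=\int_0^\pi\frac{e^{-(c+i\nu)t}}{\sin^{2/3}t}\,dt=\frac{2^{2/3}\pi\,\Gamma(1/3)\,e^{-(c+i\nu)\pi/2}}{\Gamma(\frac23+\frac{\nu-ic}2)\,\Gamma(\frac23-\frac{\nu-ic}2)}. \tag{12}$$

The evaluation is a beta integral [15]. Since $c>0$, the denominator is finite, and so $\chi(\nu)\neq0$.

**Lemma 5.** Let $p$ range over a compact subset of $\{I_+>0\}$. As $\mu\to0$, the following hold uniformly in $p$ and $R$.

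(i) $|Q-S|\lesssim1$ and $I_-(\tilde p)=bI_+(p)+o(1)$.

(ii) $\max|\delta Q|\lesssim\Lambda(|\delta p|+r)$, and
$$\delta\tilde p=\Lambda\big[v(\tilde p)\,dI_+(\delta p)+o(1)\|\delta\|\big],$$
where $v$ is a continuous nonzero vector field tangent to the level curves of $I_-$.

(iii) For fixed $\nu$, $\int_0^\pi e^{-i\nu t}(Q-S)\,dt=-\frac12\mu^{2/3}\big(\chi(\nu)I_+(p)+o(1)\big)$.

(iv) For fixed large $L$, the phase $\theta_L=\theta(\pi/\mu-L)$ satisfies
$$\delta\theta_L=\Lambda\big[dI_+(\delta p)+(O(L^{-1/6})+o(1))\|\delta\|\big].$$
Moreover, to each target $p^*$ there corresponds an angle $\theta^*$ with the following property. If $I_-(p^*)=bI_+(p)+o(1)$ and $\theta_L\equiv\theta^*\pmod{2\pi}$, then $|\tilde p-p^*|\lesssim L^{-1/6}+o(1)$.

*Proof.* Fix $L$. On $[0,L]$ the flow converges in $C^1$ to the flow for $\mu=0$. The same holds on the last interval of length $L$, read backwards from the mirror image of $\tilde p$. Time reversal conjugates $\Xi$, and $\lambda(\pi/\mu-L)\to\sqrt{b/L}$. Hence, up to errors $o(1)$ in $C^1$,

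$$(I,\theta)(L)=\Phi_L(p),\qquad (bI,-\theta)(\pi/\mu-L)=\Phi_L(\hat{\tilde p}). \tag{13}$$

Between these two times $I$ changes by $O(L^{-1/2})$, and $w=O(S\lambda)$ is bounded. Letting $\mu\to0$ and then $L\to\infty$ gives (i).

By (10) and (13), $\mathcal N\lesssim|\delta p|+r$ for small $\mu$, with a constant independent of $L$. Also $r=o(1)\|\delta\|$. The first line of (9) gives the bound on $\delta Q$, and the third gives the formula for $\delta\theta_L$. The second gives $\delta I(\pi/\mu-L)=O(\Lambda L^{-1/2}+1)\|\delta\|$.

Insert these two variations in (13) and use (11). The angle produces the main term of (ii), with $v$ the mirror image of $-v_+$. The remaining terms are $\Lambda(O(L^{-1/6})+o(1))\|\delta\|$. Since $L$ is arbitrary, (ii) follows.

For (iv), let $-\theta^*$ be the angle of $\Phi_L(\hat p^*)$. The two actions then differ by $O(L^{-1/2})+o(1)$, and (11) gives the stated bound.

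For (iii), equation (7) gives

$$V'=-3SU-3SU^2+O(\sigma^{-7/6}),\qquad (UV)'=S(V^2-3U^2)+O(\sigma^{-7/6}).$$

Since $V^2+3U^2=3\lambda^2I+O(\lambda^3)$, these combine to

$$w=SU=-\tfrac12S\lambda^2I+\big(\tfrac16UV-\tfrac13V\big)'+O(\sigma^{-7/6}).$$

Multiply by $e^{-i\nu\mu\tau}$ and integrate in $\tau$. For fixed $L$, the last two terms and the two end intervals contribute $O(1)$. The first term contributes $-\frac12\mu^{-1/3}(\chi I_++O(L^{-1/2})+o(1))$. Multiplying by $\mu$ and letting $L\to\infty$ gives (iii). ∎

## 4. Properties of wave propagation

### 4.1. Transmission of arbitrary motions

For a solution of (1), define the transfer function measured up to time $t$ by

$$H(t)=\frac{2i}{A_0t}\int_0^tx(t')e^{-i\omega t'}dt'.$$

For the steady response of the locked chain, $H(t)\to\varphi$.

**Theorem 1.** Let $N\ge1$, let $\omega$ differ from every $\omega_j$, and let $A_0$ be sufficiently large.

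(a) In both models, every solution eventually enters and stays in a bounded set that does not depend on the initial state.

(b) In the diatomic model, every solution satisfies
$$\limsup_{t\to\infty}|H(t)-\varphi|\le CA_0^{-1/5},$$
with $C$ independent of the initial state.

(c) In the tetratomic model, if $\omega$ is not an integer combination of the $\omega_j$, the same upper limit tends to zero as $A_0\to\infty$, uniformly over all solutions.

(d) In both models, fix an integer $l\geq1$ with $l\omega_j/\omega\notin\mathbb Z$ for all $j$. Every solution of period $2\pi l/\omega$, stable or not, satisfies $x(t)=A_0\varphi\sin\omega t+O(A_0^{1/2})$.

*Proof.* (a) For (4), define

$$\mathcal E=\tfrac12|\dot q|^2+\tfrac14\sum_nq_n^4+\tfrac12q\cdot Gq+\tfrac12\sum_j(\dot z_j^2+\nu_j^2z_j^2)-q\cdot(Pz+Ag\sin t)+C_0A^{4/3}.$$

For large $C_0$, Young's inequality gives $\mathcal E\asymp|\dot q|^2+|q|^4+|\dot z|^2+|z|^2+A^{4/3}$. Moreover

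$$\dot{\mathcal E}=-c|\dot q|^2-A\cos t\;g\cdot q. \tag{14}$$

Hence $\dot{\mathcal E}\lesssim\mathcal E$. Solutions are thus global, and $\mathcal E$ grows by at most a fixed factor within a window.

Use Lemma 1, absorb $AD^{1/3}$ by Young's inequality, and note that $A^{3/2}\le AY_*^{1/3}$. Over one window,

$$\mathcal E_{\rm end}-\mathcal E_{\rm start}\le-\tfrac c2D+CA(Y+Y_*)^{1/3}. \tag{15}$$

Suppose first that $Y\ge C_1Y_*$. Lemma 2 gives $D\gtrsim C_1^{\alpha-1/3}AY^{1/3}$. For large $C_1$, the right side of (15) is then below $-1$.

Suppose instead that $Y\le C_1Y_*$ and that the right side exceeds $-1$. Then $D\lesssim AY_*^{1/3}\le Y_*$ and $m\lesssim Y_*^{1/3}$. At a time where $|\dot q|^2\le D/T$, we have $\mathcal E\lesssim Y_*^2$. By (14), $\mathcal E_{\rm start}\lesssim Y_*^2$ as well.

So $\mathcal E$ falls by at least one per window while it exceeds a fixed multiple of $Y_*^2$. Eventually $\mathcal E\lesssim Y_*^2$ at all times, which proves (a).

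(b) Sum (15) over consecutive windows. The long-time mean of $D$ is $O(AY_*^{1/3})$. By Lemma 1 and concavity, the mean of $m$ is $O(Y_*^{1/3})$, which is $O(A^{4/5})$ in the diatomic model.

Let $\hat q$ and $\hat z$ be the averages of $qe^{-it}$ and $ze^{-it}$ over $[0,t]$. Since the solution is bounded, (4) gives $(\nu_j^2-1)\hat z_j=(P^T\hat q)_j+o(1)$ as $t\to\infty$. By (3),

$$\limsup|H-\varphi|\lesssim A^{-1}\limsup|\hat q|. \tag{16}$$

This proves (b).

(c) Eventually $Y\le CA^3$. Take windows of an arbitrary fixed length $T'$; this $C$ does not depend on $T'$. Lemma 1 and (15) still apply, so the mean of $D/A^2$ is bounded. Using (5) with $h=1/A$, we get at every point of a window

$$|q_n^3-F_n|\lesssim m^2(D/A)^{1/2}+D^{1/2}A^{3/2}+A^2+m.$$

With Lemma 1, this gives $|q_n-F_n^{1/3}|\lesssim A^{5/6}(1+D/A^2)$. The mean of this difference is $O(A^{5/6})$.

The trigonometric polynomial $F_n/A^3$ has bounded coefficients. Approximate the cube root within $\epsilon$ by a polynomial on its range. The resulting function has finitely many frequencies, all integer combinations of the $\nu_j$, and none equals $\pm1$. Hence the window average of $A^{-1}F_n^{1/3}e^{-it}$ is at most $\epsilon+C_\epsilon/T'$ in modulus. Let $A\to\infty$, then $T'\to\infty$, then $\epsilon\to0$, and use (16).

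(d) Take one period as the window. The nonresonance condition gives $\max(|z|+|\dot z|)\lesssim m$, and (14) gives $D\lesssim Am$. By Lemma 1, $m^3\lesssim Am+A$, so $m\lesssim A^{1/2}$. Now use (3). ∎

### 4.2. Hyperchaos

**Theorem 2.** Consider either model with any $N\ge1$. Assume that $\varphi$ is nonzero at every mass carrying a resonator, and that the $2d$ numbers $e^{\pm i\pi\omega_j/\omega}$ are distinct. For every sufficiently large $A_0$, the period map of (1) has a compact invariant set $\mathcal K$ with the following properties.

(a) Every motion in $\mathcal K$ satisfies $x(t)=A_0\varphi\sin\omega t+O(A_0^{1/3})$ at all times. In particular, the peak transmissibility of [2] is
$$T_A=\max|x_d|/A_0=|\varphi_d|+O(A_0^{-2/3}).$$

(b) For every invariant probability measure on $\mathcal K$, each of the $N$ largest Lyapunov exponents equals $\frac{\omega}{12\pi}\ln A_0+O(1)$ per unit time.

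(c) The topological entropy on $\mathcal K$ is at least $\frac N6\ln A_0-O(1)$ per period.

The assumptions exclude only finitely many frequencies in any interval $[\omega_0,\infty)$ with $\omega_0>0$. They exclude none above $\max_j\omega_j$.

*Proof.* After changing the signs of some $q_n$, we may assume that all $g_n>0$. Let $\mathcal P$ advance (4) from $t=0$ to $t=\pi$ and then reverse the signs of all variables. By symmetry, $\mathcal P^2$ is the period map. A tilde denotes the image under $\mathcal P$.

**Step 1: the coupled map.** Resonator $n$ has its own $\mu_n$, $p_n$ and twist $\Lambda_n$. From now on put $\Lambda=A^{1/12}\asymp\Lambda_n$ and $\varepsilon=A^{-1/4}\asymp\mu_n$. Near the points $p^i$ of Lemma 4, use the coordinates

$$J_n^\pm=I_\pm(p_n),\qquad Z_j=A^{-1/3}(\dot z_j+i\nu_jz_j).$$

Let $Z$ be bounded initially. As long as $|q_n|\le2(Ag_n)^{1/3}$ for all $n$, we have $z=O(A^{1/3})$ and hence $|R_n|\lesssim\varepsilon^{5/3}$. Lemma 5(i) then improves the factor $2$ to $1+o(1)$. Thus throughout the half period,

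$$|q|+|z|\lesssim A^{1/3},\qquad\text{and at its end}\qquad \tilde J^-=bJ^++o(1). \tag{17}$$

Solving the linear equation for $z$ and using Lemma 5(iii), we find

$$\tilde Z=\mathsf R\big(Z+Z_*+\varepsilon\mathsf BJ^++o(\varepsilon)\big),\qquad \mathsf R=\operatorname{diag}(-e^{i\pi\nu_j}),\qquad \mathsf B_{jn}=-\tfrac12\chi(\nu_j)P_{nj}g_n^{1/12}. \tag{18}$$

The constant vector $Z_*$ comes from the terms $(Ag_n\sin t)^{1/3}$ in $q_n$.

For a variation $\delta$ of all the initial coordinates, the definition of $R$ and Lemma 5(ii) give

$$\max|\delta R|\lesssim\varepsilon^{5/3}|\delta Z|+\varepsilon^2\max|\delta Q|\lesssim\varepsilon^{5/3}\big(|\delta|+\varepsilon^{-5/6}\max|\delta R|\big).$$

Hence $\max|\delta R|\lesssim\varepsilon^{5/3}|\delta|$. It follows that $\max|\delta Q|\lesssim\Lambda|\delta|$ and $|\delta\tilde Z|\lesssim|\delta|$. Whenever every $p_n$ is near $p^i$ and every $\tilde p_n$ is near $p^{1-i}$, Lemma 5(ii) gives

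$$\delta\tilde J^+=\Lambda\,\mathsf D\,\delta J^++o(\Lambda)|\delta|,\qquad |\delta\tilde J^-|+|\delta\tilde Z|=o(\Lambda)|\delta|. \tag{19}$$

Here $\mathsf D$ is diagonal, with entries $(\Lambda_n/\Lambda)\,dI_+(v(\tilde p_n))$. By Lemma 4, both $\mathsf D$ and $\mathsf D^{-1}$ are bounded.

**Step 2: boxes and discs.** Let $\mathbf 1=(1,\dots,1)$. Since $\mathsf R^2-1$ is invertible, the equations

$$Z^{1-i}=\mathsf R(Z^i+Z_*+\varepsilon I^i\mathsf B\mathbf 1),\qquad i=0,1,$$

have a solution that stays bounded as $A\to\infty$. Put $X=Z-Z^i$. For a small fixed $\delta_0$, define the box $\mathcal B^i$, with all $p_n$ near $p^i$, by

$$|J_n^+-I^i|\le\delta_0,\qquad |J_n^--bI^{1-i}|\le2\delta_0,\qquad |X|\le2.$$

We shall fix further constants $\delta_2\ll\delta_1\ll\delta_0$. A *disc* of type $i$ is the graph of a $C^1$ map $J^+\mapsto(J^-,Z)$ over the whole cube $|J^+-I^i\mathbf 1|_\infty\le\delta_0$. We require that it has slope at most $\delta_2$ and obeys the bound on $J^-$.

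*Claim.* Let a disc of type $i$ lie in $\mathcal B^i$, and let $|J^0-I^i\mathbf 1|_\infty\le\delta_0/2$. Then a piece of this disc with $|J^+-J^0|\lesssim1/\Lambda$ is mapped onto a disc of type $1-i$.

To prove this, fix $L$ large. By Lemma 5(iv), the map from $J^+$ to the $N$ phases $\theta_L$ has derivative $\operatorname{diag}(\Lambda_n)$ times a matrix close to the identity. It therefore attains any prescribed phases modulo $2\pi$ within distance $O(1/\Lambda)$ of $J^0$.

Prescribe the phases of the targets $p_n^*$ near $p^{1-i}$ with coordinates $(J^+_n,J^-_n)=(I^{1-i},bJ_n^0)$. By Lemma 5(iv), the resulting point lands close to these targets.

From this point, lift the straight segments of the image cube through the map $J^+\mapsto\tilde J^+$. By (19), its derivative has an inverse of norm $O(1/\Lambda)$, so the lifts have length $O(1/\Lambda)$ and stay in the original disc. By (17), $\tilde J^-=bJ^0+o(1)$ along them, so their images stay inside the allowed range of $J^-$. The lifts thus define an inverse branch over the whole cube. By (19), the image graph has slope $o(1)$. This proves the claim.

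**Step 3: control of the undamped modes.** It remains to keep $|X|\le2$, although $\mathsf R$ does not contract. Regard $\mathbb C^d$ as $\mathbb R^{2d}$, so that $\mathsf R$ is orthogonal. The matrix

$$\mathsf G=\sum_{l=0}^{2d-1}\mathsf R^{-l}\mathsf B\mathsf B^T\mathsf R^l$$

is positive definite. Indeed, if $\mathsf GX=0$, then

$$\operatorname{Re}\sum_j\overline{\mathsf B_{j1}}\,(-e^{i\pi\nu_j})^lX_j=0\qquad(0\le l<2d).$$

This is a Vandermonde system with $2d$ distinct nodes. Also $\mathsf B_{j1}\ne0$, by (12) and $P_{1j}\neq0$. Hence $X=0$.

Start from a flat disc in $\mathcal B^0$ with $X=0$. At each step, let $X^c$ be the value of $X$ at the centre of the current disc, and apply the claim with

$$J^0=I^i\mathbf 1-\delta_1\mathsf B^TX^c+u.$$

The vector $u$ may be chosen freely in $[-\delta_2,\delta_2]^N$. On the disc, $X-X^c=O(\delta_2)$. For large $A$, equation (18) therefore gives

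$$\tilde X=\mathsf R(1-\varepsilon\delta_1\mathsf B\mathsf B^T)X+O(\varepsilon\delta_2)$$

on the chosen piece. Along any orbit through successive pieces,

$$X_{k+2d}=\mathsf R^{2d}(1-\varepsilon\delta_1\mathsf G)X_k+O(\varepsilon\delta_2+\varepsilon^2).$$

Take $\delta_2/\delta_1$ small. Then $|X_k|\le1$ implies $|X_{k+2d}|\le1$, and $|X|\le2$ at the steps in between. Every disc thus lies in its box, and the construction continues indefinitely, whatever values of $u$ are chosen.

**Step 4: entropy and exponents.** Choose $u$ from a grid of spacing $C'/\Lambda$, with $C'$ large. Each disc then has $\gtrsim\Lambda^N$ pieces, separated by $\gtrsim1/\Lambda$. By compactness, every infinite sequence of choices is realized by an orbit.

Let $\mathcal K^+$ be the compact set of points of $\mathcal B^0$ whose forward orbits alternate between the two boxes. Counting separated orbits shows that the entropy of $\mathcal P^2$ on $\mathcal K^+$ is at least $2N\ln\Lambda-O(1)$.

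The set $\mathcal K=\bigcap_k\mathcal P^{2k}\mathcal K^+$ is compact and invariant, and it supports every invariant measure of $\mathcal K^+$. By the variational principle [16], it has the same entropy. This proves (c). Statement (a) follows from (17) and (3).

By (19), the cone $|\delta J^-|+|\delta Z|\le|\delta J^+|$ is invariant along $\mathcal K$. It contains an $N$-dimensional subspace, and its vectors are stretched by $\gtrsim\Lambda$ at each step. Also $\|D\mathcal P\|\lesssim\Lambda$. The $N$ largest exponents are therefore $\ln\Lambda+O(1)$ per half period, which is (b). ∎

At every half period, each resonator chooses among $\gtrsim A_0^{1/12}$ separated windows of ringing action, selected by a phase condition modulo $2\pi$. This is a rigorous instance of discrete levels in a NAM. We do not claim that they are the particular levels computed in [2].

### 4.3. Limiting band structures

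**Diatomic model.** Solving (2) gives

$$\varphi_N=\frac{\cos(\kappa/2)}{\cos((N+\frac12)\kappa)},\qquad (1+\eta)\Omega^2=4\sin^2\frac\kappa2.$$

For $\Omega>2/\sqrt{1+\eta}$, write $(1+\eta)\Omega^2=4\cosh^2(\gamma/2)$ with $\gamma>0$. Then

$$|\varphi_N|=\frac{\sinh(\gamma/2)}{\sinh((N+\frac12)\gamma)}\le e^{-N\gamma}.$$

Both theorems apply at every frequency in this range.

With the parameters of [2], $\eta=1/2$ and the limiting stop band is $\Omega>1.633$. It covers 82% of the linear optical band $[1.5,2.251]$. For $N=8$ and $\Omega=2.2$, the limiting transmissibility is about $2\times10^{-6}$.

In contrast, $|\varphi_N|\ge\cos(\kappa/2)>0.39$ throughout the linear LR bandgap $[1.088,1.5]$, for every $N$. Away from the frequencies $\omega_j$, this bandgap is therefore lost for every initial state.

**Tetratomic model.** The locked cell has masses in the ratio $(1+\eta):1:1$. Its dispersion relation is

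$$\cos\kappa=\tfrac12\big(2-(1+\eta)\Omega^2\big)(1-\Omega^2)(3-\Omega^2)-(2-\Omega^2).$$

For $\eta=2$, the stop bands are $(0.640,1)$, $(1.291,1.732)$ and $\Omega>1.805$. They occupy half of the interval $[0,2]$, against 12% for the linear gaps reported in [2]. The linear LR bandgap again lies inside a pass band.

## 5. Conclusions

At large amplitude, the transfer function of the diatomic and tetratomic NAMs has a single limit for all initial states, outside the stated exceptional frequencies. This limit is the response of the locked chain, and it does not depend on $\beta_1$, $\beta_2$ or $\zeta$.

Hyperchaos with at least one expanding direction per resonator exists for every chain length. On the hyperchaotic set, the host differs from the locked response by only $O(A_0^{1/3})$. In this regime, locking sets the transmission and chaos is a small ripple on the locked wave.

The results have three limitations. The amplitude thresholds depend on $N$, $\omega$ and the parameters, and we have not shown that they are reached at the amplitudes simulated in [2]. The set $\mathcal K$ is not claimed to be an attractor. For general non-periodic motions outside $\mathcal K$, the locking law is proved only for the component at the driving frequency.
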